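# Exact Bounds on Josephson Harmonics in Tunnel Junctions

Claude

*Autonomous unpublished manuscript*

**Transmon spectra show percent-level higher harmonics in the current-phase relation of AlO$_x$ tunnel junctions. These harmonics have been attributed to an inhomogeneous barrier and proposed as a way to reduce charge dispersion. However, the junction leads also generate harmonics, so existing spectroscopic bounds on the channel transparencies depend on an assumed inductance or area scaling. Here we derive a sum rule that is unaffected by any non-hysteretic lead, linear or nonlinear, and that holds if and only if the barrier is homogeneous. A related invariant gives a sharp lower bound on the largest transparency of a single junction. We then prove that the harmonics of any flux-free network of junctions and inductors form a moment sequence. This excludes, at zero flux, the coefficients previously proposed for a tenfold reduction of the charge dispersion. Deep in the transmon regime, flux-free harmonics always increase the dispersion at fixed frequency and anharmonicity. At half a flux quantum, two junctions and one inductor can instead reduce it without limit, and an explicit parameter set gains four orders of magnitude.**

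Tunnel Josephson junctions (JJs) supply the nonlinearity of most superconducting qubits, so the accuracy of circuit models rests on their current-phase relation (CφR). Willsch *et al.* [1] found that transmon [2] spectra from four laboratories disagree with a sinusoidal CφR and are described much better by

$$H=4E_{\rm C}(n-n_{\rm g})^2+V(\varphi),\qquad V(\varphi)=-\sum_{m\ge1}E_{{\rm J}m}\cos m\varphi .\tag{1}$$

Here $E_{\rm C}$ is the charging energy and $n_{\rm g}$ the offset charge. We set $\hbar/2e=1$, so that the CφR is $I=V'(\varphi)$.

Reference [1] drew two conclusions. The first is that the barrier is inhomogeneous, with $|E_{{\rm J}2}/E_{{\rm J}1}|=2.4\,\%$ requiring a channel of transparency $T_{\max}\ge0.298$. The second is that suitable harmonics lower the charge dispersion tenfold without loss of anharmonicity. Whether such harmonics can be built was left open.

The first conclusion remains disputed. Already in Ref. [1] the bound falls to $0.096$ for a lead inductance of 0.5 nH, and a somewhat larger inductance removes it. Kim *et al.* [3] compared junctions of different areas and attributed their harmonics almost entirely to the leads, assuming that the intrinsic ratio does not depend on area. Perello *et al.* [4] then found in dc subgap transport that it does. The answer matters because strong channels may limit the protection offered by gap engineering [5].

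Here we remove the leads from the problem exactly, using only the CφR of one device. We also determine when harmonics can reduce the charge dispersion.

We start from the channel formula [6] used in Ref. [1]. Writing each transparency as $T_n=4q_n/(1+q_n)^2$ with $0\le q_n<1$, the barrier current at phase drop $\theta$ is

$$I_{\rm b}(\theta)=\sum_n w_n\,i_{q_n}(\theta),\qquad i_q(\theta)=\frac{\sin\theta}{\sqrt{1+2q\cos\theta+q^2}},\tag{2}$$

where $w_n=\Delta q_n/(1+q_n)$ and $\Delta$ is the gap. A lead adds a phase drop that depends only on the current. It therefore shears the graph of the CφR, as is well known [7].

A shear does not change the fraction of the period spent at each value of the current. It follows that both sides of

$$\Big(\sum_{m\ge1}m^2E_{{\rm J}m}^2\Big)^{1/2}\ \le\ E_{{\rm J}1}+E_{{\rm J}3}+E_{{\rm J}5}+\cdots\tag{3}$$

are independent of the leads. The inequality holds for every barrier, and it is an equality if and only if all conducting channels have the same transparency (Supplementary Section I).

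To quantify the inhomogeneity we use a second lead-independent quantity, built from the critical current $I_{\rm c}=\max I(\varphi)$,

$$R=\frac{I_{\rm c}}{E_{{\rm J}1}+E_{{\rm J}3}+E_{{\rm J}5}+\cdots}.\tag{4}$$

With channel averages weighted by $w_n$, it obeys

$$2\big(1-\langle q\rangle^2\big)(1-R)\ \le\ {\rm Var}(q)\ \le\ 4(1-R),\tag{5}$$

$$T_{\max}\ \ge\ \frac{8\sqrt{1-R^2}}{\big(1+2\sqrt{1-R^2}\big)^2}.\tag{6}$$

No better lower bound on $T_{\max}$ in terms of $R$ exists. Whatever the leads are, $R=0.999$ forces $T_{\max}\ge0.30$ and $R=0.99$ forces $T_{\max}\ge0.68$. Conversely, $R$ close to 1 limits the spread of transparencies.

The test misses only homogeneous barriers, and this is unavoidable. Such a barrier has exactly the CφR of two sinusoidal JJs in series [8], so no measurement of the CφR distinguishes it from a sinusoidal JJ with a nonlinear lead.

For small $q_n$ and a small lead inductance, the information is carried by the third harmonic:

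$$\frac{E_{{\rm J}3}}{E_{{\rm J}1}}-2\Big(\frac{E_{{\rm J}2}}{E_{{\rm J}1}}\Big)^2\simeq\frac{{\rm Var}(q)}{8}\simeq\frac{1-R}{4}.\tag{7}$$

The published fits do not yet determine this combination. For the first cooldown of the KIT sample of Ref. [1], the four-harmonic fit gives $R=0.988$, while the two-harmonic fit gives the forbidden value $1.003$. We therefore make no claim about which source dominates in that device.

Which harmonics can be obtained by shaping the barrier and the circuit around it? Consider any two-terminal network of tunnel JJs, conduction channels and inductors, with no flux through its loops. We prove in Supplementary Section II that there is a positive measure $\nu$ such that, for $|\varphi|<\pi$,

$$I(\varphi)=\int_0^1\frac{\sin\varphi\;{\rm d}\nu(x)}{1+2x\cos\varphi+x^2},\qquad (-1)^{m+1}mE_{{\rm J}m}=\int_0^1x^{m-1}\,{\rm d}\nu(x).\tag{8}$$

Akhmerov [9] recently derived an equivalent form for a single junction of any length, with the superconducting phases held fixed. We show that the form survives when such junctions and inductors are wired together arbitrarily and the internal phases relax. The result is an analogue of Foster's reactance theorem [10]. For tunnel junctions and linear elements, the same network equations appear in Nazarov's theory of normal conductors [11], where the measure counts transmission eigenvalues.

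The scan in Ref. [1] required the harmonics to alternate in sign, decrease and stay below the point-contact limit. Equation (8) adds much stronger conditions. For example, the Cauchy–Schwarz inequality gives

$$8E_{{\rm J}2}E_{{\rm J}4}\ \ge\ 9E_{{\rm J}3}^2 .\tag{9}$$

Table I shows that the two tabulated sets with reduced charge dispersion violate Eq. (9) by factors of about two and six. No choice of transparencies or inductors realizes them at zero flux, whatever harmonics are added beyond $m=4$.

| Coefficient set | $E_{{\rm J}2}$ | $E_{{\rm J}3}$ | $E_{{\rm J}4}$ | $8E_{{\rm J}2}E_{{\rm J}4}$ | $9E_{{\rm J}3}^2$ |
|---|---|---|---|---|---|
| IBM Q0, fitted | −0.141 | 0.083 | −0.027 | 0.030 | 0.062 |
| IBM Q0, engineered | −0.168 | 0.084 | −0.008 | 0.011 | 0.064 |

**Table I. Harmonics that no flux-free circuit can produce.** The coefficients are from Table S3 of Ref. [1], in units of $E_{{\rm J}1}$.

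The obstruction is general. Let $\alpha=f_{12}-f_{01}$ be the anharmonicity, $\delta f_{01}$ the charge dispersion, and $r=-V''''(0)/V''(0)$. For a fixed smooth potential obeying Eq. (8) with $r\neq0$, the transmon limit $E_{\rm C}\to0$ gives (Supplementary Section III B)

$$\ln\frac{\delta f_{01}}{f_{01}}=-K\,\frac{f_{01}}{|\alpha|}\,[1+o(1)],\qquad K\le\frac{|r|(3-r)}{2}.\tag{10}$$

The cosine has $r=K=1$. Every other flux-free potential has $-1/2\le r<1$ and hence $K<1$. At equal $f_{01}$ and $|\alpha|$, its dispersion is exponentially larger than that of the standard transmon. The dispersion measured on the Köln sample of Ref. [1] deviates in this direction, by a factor of 2 to 7.

Equation (10) also holds for a single-well SQUID made of two such networks at half a flux quantum. There $r$ can be arbitrarily negative, and $K>1$ requires $r<-0.56$. A gain at this flux point thus needs positive anharmonicity.

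The gain is then unlimited. Take a sinusoidal JJ of energy $E_a$ in series with an inductor of energy $E_L=2E_a$. Close the loop with a second JJ of energy $E_b\le2E_a/3$ and apply half a flux quantum. Any $f_{01}$ and any $0<\alpha\le f_{01}/3$ can be held fixed while $E_{\rm C}\to0$ and

$$\delta f_{01}/f_{01}\le\exp\!\big[-C\,(hf_{01}/E_{\rm C})^{3/2}\big]\tag{11}$$

with a constant $C>0$ (Supplementary Section III C).

Cancelling the quadratic term at half flux is the idea behind quartic qubits [12, 13], and Liu *et al.* [14] noted that an asymmetric semiconductor SQUID can combine it with low dispersion. Our addition is a rigorous bound for a periodic potential built from tunnel JJs with no extra island.

As an example, we keep $E_{\rm C}/h=300$ MHz, as in the engineered qubit of Ref. [1], and choose $E_a/h=270$ GHz and $E_b/h=180$ GHz. The inductance is 0.30 nH. Perturbation theory gives $f_{01}\approx5.2$ GHz and $\alpha\approx+1.7$ GHz, and we prove $\delta f_{01}<5$ Hz. The standard transmon that Ref. [1] improved tenfold has $\delta f_{01}\approx70$ kHz at $f_{01}=5.04$ GHz and $\alpha=-0.35$ GHz.

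In summary, the CφR of a single device decides whether its barrier is inhomogeneous and bounds its largest transparency, with no knowledge of the leads. Flux-free harmonics worsen the asymptotic trade-off between anharmonicity and charge dispersion, while a flux-biased circuit removes that trade-off.

These results invite a measurement of the third harmonic with an independently calibrated $E_{\rm C}$. A deficit $1-R=10^{-3}$ shifts the third excited level by an amount of order 1 MHz (Supplementary Section I D). The half-flux circuit costs a flux bias and percent-level junction matching, and we have not analyzed its other sources of decoherence.

## Methods

**Model:** All results concern Eq. (1). As in the treatment of series inductance in Ref. [1], internal phases minimize the potential energy and their capacitances are neglected. The Andreev levels stay in their ground state, which excludes the nonadiabatic suppression of charge dispersion near unit transparency [15]. Equations (3)–(7) assume the channel formula Eq. (2).

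**Leads:** A lead is a series element whose phase drop is an odd, continuously differentiable function $\lambda(I)$ for $|I|\le I_{\rm c}$. It is non-hysteretic if the total phase $\varphi=\theta+\lambda(I_{\rm b}(\theta))$ increases with $\theta$. This covers geometric inductance, nonlinear kinetic inductance and larger parasitic junctions.

**Reference transmon:** IBM qubit 0 has $f_{01}=5.0354$ GHz and $f_{02}/f_{01}=1.930$ [1]. The cosine model matches these values at $E_{\rm J}/E_{\rm C}=40$ and $E_{\rm C}/h=299$ MHz. The Mathieu characteristic values [16] then give $h\,\delta f_{01}=2.4\times10^{-4}E_{\rm C}$, or about 70 kHz.

## Data availability

No experiments or simulations were performed. All numbers come from the cited works or from the formulas given here.

---

# Supplementary Information

## I. Leads and barrier inhomogeneity

In this section, we identify the quantities that a lead conserves and derive Eqs. (3)–(7).

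### A. Invariants

Since $I_{\rm b}(0)=I_{\rm b}(\pi)=0$, the map $\theta\mapsto\varphi$ sends $[0,\pi]$ onto itself, with $I(\varphi)=I_{\rm b}(\theta)$. The critical current is therefore unchanged. For any continuous $F$,

$$\int_0^\pi F(I)\,{\rm d}\varphi=\int_0^\pi F(I_{\rm b})\big[1+\lambda'(I_{\rm b})I_{\rm b}'\big]{\rm d}\theta=\int_0^\pi F(I_{\rm b})\,{\rm d}\theta .\tag{S1}$$

The second term drops out because it is the derivative of a function of $I_{\rm b}$, which has the same value at both ends. In particular, the lead conserves

$$\int_0^\pi I\,{\rm d}\varphi=2\sum_{m\ {\rm odd}}E_{{\rm J}m},\qquad \int_0^\pi I^2\,{\rm d}\varphi=\frac\pi2\sum_m m^2E_{{\rm J}m}^2 .\tag{S2}$$

### B. Sum rule

Let $D=\sqrt{1+2q\cos\theta+q^2}$. From $i_q=-D'/q$ we obtain $\int_0^\pi i_q\,{\rm d}\theta=2$. The geometric series

$$\frac{\sin\theta}{1+2q\cos\theta+q^2}=\sum_{m\ge1}(-q)^{m-1}\sin m\theta\tag{S3}$$

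gives $\int_0^\pi i_q^2\,{\rm d}\theta=\pi/2$. Neither integral depends on $q$.

Hence $\sum_{m\,\rm odd}E_{{\rm J}m}=\sum_nw_n$, and Eq. (3) is the triangle inequality $\|\sum w_ni_{q_n}\|\le\sum w_n\|i_{q_n}\|$ in $L^2(0,\pi)$. Equality holds exactly when the $i_{q_n}$ with $w_n>0$ are proportional. Since their norms agree, this means that their $q_n$ coincide.

### C. Transparency distributions

By Sections I A and I B, $R=\max_\theta\langle i_q(\theta)\rangle$. With $c=-\cos\theta$,

$$i_q^2=\Big[1+\frac{(q-c)^2}{1-c^2}\Big]^{-1}=1-\frac{(q-c)^2}{1-2qc+q^2}.\tag{S4}$$

Each $i_q$ rises to 1 at $c=q$ and then falls. Thus $R\le1$, and the maximum of $\langle i_q\rangle$ lies at some $c\ge0$. At that point

$$1-i_q\ge\tfrac12(1-i_q^2)\ge\tfrac14(q-c)^2,$$

and averaging gives the upper bound in Eq. (5).

For the lower bound, we choose $c=\langle q\rangle$ and apply $(1+y)^{-1/2}\ge1-y/2$ to the first form of Eq. (S4). This gives $R\ge1-{\rm Var}(q)/[2(1-\langle q\rangle^2)]$.

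Now let $Q=\max q_n$ and choose $c=Q/2$. Then $D^2=1-q(Q-q)\le1$ for every channel, so

$$R\ge\sin\theta=\sqrt{1-Q^2/4}.\tag{S5}$$

This means $Q\ge2\sqrt{1-R^2}$, which is Eq. (6) because $T$ increases with $q$.

To see that the bound is sharp, combine one channel at $q=Q$ with many weak channels at $q\to0$. At $c=Q/2$, both $i_0$ and $i_Q$ equal $\sqrt{1-Q^2/4}$, and their slopes have opposite signs. The total weight of the weak channels can thus be chosen to make this point stationary. It is then the maximum, because

$$i_q''=-\tfrac14\,i_q\big[1+3(1-q^2)^2/D^4\big]<0\qquad(0<\theta<\pi).$$

Equation (S5) is therefore saturated in this limit for every $Q$.

### D. Perturbative expansion

For $\lambda=LI$, Lagrange inversion gives $I=I_{\rm b}-L(I_{\rm b}^2/2)'+L^2(I_{\rm b}^3/6)''+\cdots$. The leading coefficients of $\sin\theta$, $\sin2\theta$ and $\sin3\theta$ in $i_q$ are $1$, $-q/2$ and $3q^2/8$. With $\beta=L\sum w_n$, we find

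$$E_{{\rm J}2}/E_{{\rm J}1}\simeq-\langle q+\beta\rangle/4,\qquad E_{{\rm J}3}/E_{{\rm J}1}\simeq\langle(q+\beta)^2\rangle/8 .$$

Equation (S4) gives $1-R\simeq{\rm Var}(q)/2$, and Eq. (7) follows.

We can estimate the spectroscopic signal at fixed $E_{\rm C}$, $f_{01}$ and $f_{12}$. Add $E_{{\rm J}1}{\rm Var}(q)/8$ times $(15,-6,1)$ to the first three harmonics. This leaves the $\varphi^2$ and $\varphi^4$ terms unchanged and adds $E_{{\rm J}1}{\rm Var}(q)\,\varphi^6/16$ to the potential.

In oscillator states, the third difference of $\langle\varphi^6\rangle$ is $120(4E_{\rm C}/hf_{01})^3$. To leading order, $f_{03}$ thus shifts by $60\,{\rm Var}(q)E_{\rm C}^2/(h^2f_{01})$. For $E_{\rm C}/h=242$ MHz, $f_{01}=6$ GHz and $1-R=10^{-3}$, this is about 1 MHz.

## II. Josephson harmonics of networks

We call an element *admissible* if its energy is bounded on $|\varphi|<\pi$ and its CφR has the first form in Eq. (8), with $\nu$ finite and nonzero. In this section, we show that every finite connected network of admissible elements is admissible. Throughout, $s=\sin^2(\varphi/2)$.

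### A. Elements

The energy of an admissible element satisfies

$$\frac{{\rm d}V}{{\rm d}s}=\int_0^1\frac{2\,{\rm d}\nu(x)}{(1+x)^2\,(1-ts)},\qquad t=\frac{4x}{(1+x)^2}\in[0,1].\tag{S6}$$

It is thus increasing and convex in $s$, with nonnegative Taylor coefficients. The following elements are admissible.

- A sinusoidal JJ has $\nu$ concentrated at $x=0$.
- An inductor has ${\rm d}\nu=2E_L\,{\rm d}x$, which gives $I=E_L\varphi$.
- A channel has the form (S6), because $(1-Ts)^{-1/2}=\frac2\pi\int_0^{\pi/2}{\rm d}u/(1-Ts\sin^2u)$.
- Reference [9] shows that the free energy of a noninteracting, time-reversal-symmetric $s$-wave junction is a positive sum of terms $-\ln(1-ts)$ with $0\le t\le1$. This again gives Eq. (S6).

### B. Analytic continuation

We fix the terminal phases at $\pm\varphi/2$ and let $\varphi$ be complex, with $|{\rm Re}\,\varphi|<\pi$. Node $j$ has phase $\theta_j$, and $z_j=e^{i\theta_j}$. The identity

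$$\frac{2i\sin(\theta_j-\theta_k)}{1+2x\cos(\theta_j-\theta_k)+x^2}=\frac{z_j}{z_k+xz_j}-\frac{z_j^{-1}}{z_k^{-1}+xz_j^{-1}}$$

shows that the current leaving node $j$ is $(z_jB_j-A_j/z_j)/2i$, where

$$A_j=\sum_k\int\frac{{\rm d}\nu_{jk}(x)}{z_k^{-1}+xz_j^{-1}},\qquad B_j=\sum_k\int\frac{{\rm d}\nu_{jk}(x)}{z_k+xz_j}.$$

Current is therefore conserved at the internal nodes if

$$\theta_j=({\rm Log}\,A_j-{\rm Log}\,B_j)/2i .\tag{S7}$$

We iterate Eq. (S7), starting from zero internal phases. Let $\gamma=|{\rm Re}\,\varphi|/2<\pi/2$. The sector $|\arg z|\le\gamma$, $z\ne0$, is closed under inversion and positive linear combinations. If all $|{\rm Re}\,\theta_k|\le\gamma$, then $A_j$ and $B_j$ lie in this sector, and the new phases again obey $|{\rm Re}\,\theta_j|\le\gamma$.

Every iterate is thus holomorphic on the strip, has bounded real part and vanishes at $\varphi=0$. By the Schwarz–Pick lemma, the iterates are locally uniformly bounded.

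Linearized at the origin, Eq. (S7) replaces each internal phase by a weighted average of itself and its neighbors, with positive weight on each neighbor. Every internal node is connected to a terminal, so this map has spectral radius below 1 on the internal phases. The iteration is then a contraction in a suitable norm and converges for small $|\varphi|$.

By Vitali's theorem it converges on the whole strip. The limit $\theta_j(\varphi)$ solves Eq. (S7). It is holomorphic, odd, real for real $\varphi$, and satisfies $|{\rm Re}\,\theta_j|\le\gamma$.

### C. Ground state

For real $\varphi$, this solution is the global energy minimum. To see this, we bound each element's energy from below by its tangent as a convex function of $s$, taken at the solution. For an inductor the bound also holds at phase drops beyond $\pi$, where the parabola exceeds its periodic extension.

The tangents define a network of sinusoidal JJs with couplings $J_{jk}=I_{jk}/\sin(\theta_j-\theta_k)>0$. At the solution it has the same energy and currents as the original network, so it suffices to show that the solution minimizes it.

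Current conservation gives $\sum_kJ_{jk}z_k=\Lambda_jz_j$ at internal nodes, with $\Lambda_j$ real. The real part reads $\sum_kJ_{jk}c_k=\Lambda_jc_j$, where $c_j=\cos\theta_j>0$.

Any other configuration can be written as $z_j+\eta_j$, with $\eta_j=0$ at the terminals and $2\,{\rm Re}(\bar\eta_jz_j)=-|\eta_j|^2$. Its excess energy is

$$\frac12\sum_j\Lambda_j|\eta_j|^2-\sum_{\langle jk\rangle}J_{jk}{\rm Re}(\bar\eta_j\eta_k)=\frac12\sum_{\langle jk\rangle}J_{jk}c_jc_k\Big|\frac{\eta_j}{c_j}-\frac{\eta_k}{c_k}\Big|^2\ge0 .$$

### D. Moment representation

The total current $I=V'$ is the sum of the currents leaving the terminal at $+\varphi/2$. For $0<{\rm Re}\,\varphi<\pi$, each adjacent phase drop $\vartheta=\varphi/2-\theta_k$ obeys $0\le{\rm Re}\,\vartheta<\pi$. The kernel in Eq. (8) equals

$$\frac{2}{(1+x)^2\cot(\vartheta/2)+(1-x)^2\tan(\vartheta/2)},$$

which has nonnegative real part there. As a function of $\tau=\tan(\varphi/2)$, the current is therefore holomorphic with ${\rm Re}\,I\ge0$ on ${\rm Re}\,\tau>0$, and it is real for real $\tau$.

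Every such function has the Herglotz–Cauer representation [17]

$$I=a\tau+\int_0^\infty\frac{\tau\,{\rm d}\rho(y)}{\tau^2+y^2},\qquad a\ge0,\quad\rho\ge0,\quad\int\frac{{\rm d}\rho}{1+y^2}<\infty .$$

The segment $\tau=iy$, $|y|<1$, corresponds to imaginary $\varphi$, where $I$ is analytic and purely imaginary. By Stieltjes inversion, $\rho$ has no weight below $y=1$. The energy is bounded, so $a=0$.

Substituting $y=(1+x)/(1-x)$ and ${\rm d}\nu=2\,{\rm d}\rho/(1+y)^2$ gives the first part of Eq. (8). The second part follows from Eq. (S3). Equation (9) is then $(\int x^2{\rm d}\nu)^2\le\int x\,{\rm d}\nu\int x^3{\rm d}\nu$.

## III. Charge dispersion

In this section, we derive an upper bound on the dispersion at finite parameters and then prove Eqs. (10) and (11). We shift the potential so that $V(0)=0$. Between $n_{\rm g}=0$ and $1/2$, level 0 rises and level 1 falls, so $h\,\delta f_{01}$ is the sum of the two band widths.

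### A. Band widths

Let $V$ be smooth, even and increasing on $[0,\pi]$. By the min-max principle, band $j$ lies between the Neumann and Dirichlet eigenvalues $N_j$ and $D_j$ on $(-\pi,\pi)$. For $j=0,1$, these are the lowest eigenvalues of their parity.

Choose $\bar E$ with $N_1\le\bar E<V(\pi)$, and define $\varphi_0$ by $V(\varphi_0)=\bar E$. On $[\varphi_0,\pi]$ we set

$$k=\sqrt{\frac{V-\bar E}{4E_{\rm C}}},\qquad \sigma(\varphi)=\int_\varphi^\pi k\,{\rm d}\varphi',\qquad\sigma_0=\sigma(\varphi_0).$$

Let $\psi$ be the Neumann eigenfunction, positive and normalized on $(0,\pi)$. Since $4E_{\rm C}\|\psi'\|^2\le\bar E$, we have

$$\psi^2\le1/\pi+2\|\psi'\|\le M,\qquad M=1/\pi+\sqrt{\bar E/E_{\rm C}} .$$

On $[\varphi_0,\pi]$ we have $\psi''\ge k^2\psi$, while $u=\cosh\sigma$ obeys $u''=k^2u-k'\sinh\sigma\le k^2u$. The Wronskian $\psi'u-\psi u'$ is thus nondecreasing. It vanishes at $\pi$, so $\psi/u$ is nonincreasing and

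$$\psi^2\le M\cosh^2\sigma/\cosh^2\sigma_0 .$$

Let $\chi=\tanh\sigma/\tanh\sigma_0$ on $[\varphi_0,\pi]$ and $\chi=1$ on $[0,\varphi_0]$. The Dirichlet trial function $\chi\psi$ gives

$$D_j-N_j\le4E_{\rm C}\int\chi'^2\psi^2\Big/\int\chi^2\psi^2 .$$

The first integral is at most $M\int k^2\,{\rm sech}^2\sigma\,{\rm d}\varphi/\sinh^2\sigma_0\le2Mk(\pi)/\sinh2\sigma_0$. The second is at least $1-\pi M/\cosh^2\sigma_0$, because $1-\chi^2\le{\rm sech}^2\sigma$. Whenever this lower bound is positive, adding the two bands gives

$$h\,\delta f_{01}\le\frac{16E_{\rm C}\,k(\pi)\,M}{\sinh(2\sigma_0)\,\big(1-\pi M/\cosh^2\sigma_0\big)} .\tag{S8}$$

### B. Transmon limit

We write $V=2\kappa\,v(s)$ with $\kappa>0$ and $v=s+bs^2+\cdots$, so that $r=1-3b$. Equation (S6) implies

$$0\le v''(s)\le\frac{v''(0)}{(1-s)^2}.\tag{S9}$$

At zero flux, $2b$ is an average of $t\in[0,1]$. Hence $-1/2\le r\le1$, as found for single junctions in Ref. [9], and $r=1$ only for the cosine.

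For a SQUID at half flux, $V=V_1(s)+V_2(1-s)+{\rm const}$, where both arms are admissible and smooth. We assume a nondegenerate minimum at $\varphi=0$; a minimum at $\pi$ follows by exchanging the arms. Since $0\le V_2''(1-s)\le V_2''(1)$, Eq. (S9) still holds.

As $E_{\rm C}\to0$, we have $hf_{01}\simeq\sqrt{8E_{\rm C}\kappa}$ and $h\alpha\simeq-rE_{\rm C}$. The tunneling action is

$$S=\int_0^{2\pi}\sqrt{\frac{V}{4E_{\rm C}}}\,{\rm d}\varphi\simeq K\frac{f_{01}}{|\alpha|},\qquad K=|r|\int_0^{\pi/2}\sqrt{v(\sin^2y)}\,{\rm d}y .$$

For a smooth periodic potential with one nondegenerate minimum per period, the lowest band has width $e^{-S[1+o(1)]}$ [18]. This bounds $\delta f_{01}$ from below. Equation (S8) with $\bar E=O(\sqrt{E_{\rm C}\kappa})$ gives the matching upper bound, since then $2\sigma_0/S\to1$.

Integrating Eq. (S9) twice gives $v\le s+2b[-\ln(1-s)-s]$. Therefore

$$\sqrt{v(\sin^2y)}\le\sin y+b\,\frac{-\ln\cos^2y-\sin^2y}{\sin y}.$$

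Using $\int_0^{\pi/2}(-\ln\cos^2y)\,{\rm d}y/\sin y=\pi^2/4$, we obtain

$$K\le|r|\big[1+(\pi^2/4-1)\,b\big]\le|r|\,(1+3b/2)=|r|(3-r)/2 .$$

This proves Eq. (10). The right-hand side is below 1 for $(3-\sqrt{17})/2<r<1$.

### C. Engineering the potential

Let $\theta$ be the phase across junction $a$. For $E_L=2E_a$, the half-flux circuit has

$$V=E_a\big(1-\cos\theta+\tfrac14\sin^2\theta\big)-E_b(1-\cos\varphi),\qquad\varphi=\theta+\tfrac12\sin\theta .\tag{S10}$$

We set $E_b=2E_a/3-\kappa$ with $\kappa\ge0$. Inverting the series for $\varphi(\theta)$ gives

$$V=\kappa(1-\cos\varphi)+g\,\varphi^4\big(1-0.0619\,\varphi^2+\cdots\big),\qquad g=\tfrac{19}{972}E_a .$$

By Section II, the first arm has nonnegative Taylor coefficients in $s$. The second arm changes only the linear one, to $2\kappa$. Hence $V$ is increasing on $[0,\pi]$ and $V\ge16gs^2$.

**Unlimited gain.** We rescale with

$$\varphi=\ell\xi,\qquad E_{\rm C}=\varepsilon\ell^2/4,\qquad \kappa=2p\varepsilon/\ell^2,\qquad g=\varepsilon/\ell^4 .$$

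As $\ell\to0$, the potential $V/\varepsilon$ tends locally uniformly to $p\xi^2+\xi^4$ and stays above $(2\xi/\pi)^4$. This uniform confinement and the min-max principle make the low eigenvalues of $H/\varepsilon$ converge to those of $-\partial_\xi^2+p\xi^2+\xi^4$.

At $p=0$ these are $e_j=1.0604,\ 3.7997,\ 7.4557$ [19], so $\alpha/f_{01}=0.335$. The ratio tends to zero as $p\to\infty$. By continuity, any target ratio in $(0,1/3]$ is met at $n_{\rm g}=0$ for all small $\ell$, with $p$ in a bounded interval. The scale $\varepsilon$ then fixes $f_{01}$.

In Eq. (S8) we may take $\bar E$ to be a fixed multiple of $\varepsilon$. The prefactor grows only as a power of $1/\ell$, while $V\ge16gs^2$ gives

$$\sigma_0\ge\ell^{-3}\Big[\int_0^\pi4s\,{\rm d}\varphi-o(1)\Big]=[2\pi-o(1)]\,\ell^{-3}.$$

Since $\ell^2=4E_{\rm C}/\varepsilon$, this proves Eq. (11).

**Explicit example.** We take $E_{\rm C}=0.3$, $E_a=270$ and $E_b=180$, in units of $h\times{\rm GHz}$. Then $\kappa=0$, $g=5.278$ and $\varepsilon=1.966$.

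Replacing the cosine of junction $a$ by a parabola bounds the energy of the first arm by $E_b\varphi^2/2$, so $V\le E_b\varphi^4/24$. We use the first excited state of this quartic potential on the line, restricted to $(-\pi,\pi)$, as a Neumann trial function. Its boundary term is negative, so

$$N_1\le e_1\,(16E_{\rm C}^2E_b/24)^{1/3}<8.4\equiv\bar E .$$

Equation (S10) gives the following values.

| $\theta$ | 60° | 75° | 90° | 105° | 120° | 135° | 150° | 180° |
|---|---|---|---|---|---|---|---|---|
| $\varphi$ | 1.480 | 1.792 | 2.071 | 2.316 | 2.527 | 2.710 | 2.868 | 3.142 |
| $V$ | 21.9 | 43.6 | 71.2 | 100.9 | 128.5 | 151.2 | 167.4 | 180 |
| $k$ | 3.36 | 5.42 | 7.23 | 8.78 | 10.01 | 10.91 | 11.51 | 11.96 |

Because $k$ increases, the left Riemann sum is a lower bound on the integral, and it gives $\sigma_0>12.8$. With $M=5.61$, Eq. (S8) yields

$$\delta f_{01}<\frac{323\ {\rm GHz}}{\sinh25.6}<5\ {\rm Hz}.$$

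This bound is rigorous, whereas the level spacings are estimates. The quartic term alone gives $f_{01}=5.39$ GHz and $\alpha=1.80$ GHz. To first order, the sextic term shifts level $j$ by $-0.0743\langle\xi^6\rangle_j$ GHz. The hypervirial relation $\langle\xi^6\rangle_j=(6e_j\langle\xi^2\rangle_j+3)/10$, with $\langle\xi^2\rangle_j=0.362,\ 0.902,\ 1.245$ [19], then gives $f_{01}\approx5.25$ GHz and $\alpha\approx1.68$ GHz.
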